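\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem*{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\title{The Yao--Yao partition theorem by comparing two intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Yao--Yao partition theorem in Lehec's general form. Every finite measure that vanishes on hyperplanes has a Yao--Yao equipartition, which can be centered at the center of symmetry of the measure if there is one. The proof uses no Borsuk--Ulam or fixed point theorem, no uniqueness or continuity of the center, and no approximation. It comes down to the fact that two compact intervals either meet or lie one to the left of the other.
\end{abstract}

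\section{Introduction}

Let $E$ be a real affine space of dimension $n$, and write $\R_+=[0,\infty)$ and $\R_-=(-\infty,0]$. \emph{Yao--Yao partitions} of $E$ are defined recursively. If $E=\{c\}$ is a point, the only one has the single cell $\{c\}$ and has center $c$. If $n\ge1$, take a hyperplane $F\subset E$, a vector $v$ not parallel to $F$, and two Yao--Yao partitions $\PP_+,\PP_-$ of $F$ with the same center $c$. Then
\[
\PP=\{B+\R_+v : B\in\PP_+\}\cup\{B+\R_-v : B\in\PP_-\}
\]
is a Yao--Yao partition of $E$ with center $c$. It has $2^n$ cells. We regard $F,v,\PP_+,\PP_-$ as part of the data of $\PP$. Clearly affine bijections preserve Yao--Yao partitions and their centers.

Call a finite Borel measure $\mu$ on $E$ \emph{diffuse} if it vanishes on every affine hyperplane (for $n=0$ this is no condition). A random point is diffuse if its law is. An \emph{equipartition} for $\mu$ is a Yao--Yao partition whose cells all have measure $2^{-n}\mu(E)$.

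\begin{Thm}[Yao and Yao \cite{YY}; Lehec {\cite[Theorem 3]{L}}]
Every diffuse measure $\mu$ on $E$ has an equipartition. If $\mu$ is symmetric about a point, then it has an equipartition centered at that point.
\end{Thm}

\paragraph{Previous proofs.}
Yao and Yao \cite{YY} treated measures with a sufficiently regular positive density. Their argument is outlined in \cite[\S3]{RS} and, with a degree argument at the end, in \cite[\S2]{MS}. They bisect $\mu$ by a hyperplane $F$ and project both halves onto $F$ along a vector $v$. The Borsuk--Ulam theorem then gives a $v$ for which the two projections have the same center. This requires proving that the center is unique and varies continuously.

Lehec \cite{L} proved the theorem as stated above, replacing Borsuk--Ulam by repeated use of the intermediate value theorem. He proves uniqueness of the center for measures of full support, and stability of centers under weak convergence. He then obtains existence for measures of full support from the surjectivity of a triangular map, and reaches the general and symmetric cases by approximation. His is the only proof of the full statement that I know. The theorem in this generality is used for functional Santal\'o inequalities in \cite{L2} and in the recent proof of Ball's conjectured inequality in \cite{BPS}.

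\paragraph{What is new.}
The contribution of this note is a proof that needs none of those steps. We never try to make two centers in $F$ coincide. Instead we take \emph{any} equipartition for the first $n-1$ coordinates, keep it fixed, and bisect all the columns above its cells at once. The new ingredient is a trichotomy, Lemma~\ref{tri}, which shows that this is possible. Its only analytic input is the one-sided continuity of a distribution function, so it applies directly to every diffuse measure. The symmetric case then follows from the general case in one dimension less.

Some ideas have precedents. That equipartitions are compatible with forgetting coordinates is known as a structural property; see \cite[Proposition 10]{L} and the ``frame'' and ``wings'' of \cite[\S2]{MS}. Here it becomes the construction. That tilting $v$ acts in opposite ways on the two sides of $F$ is used in both earlier proofs. Central projection is a standard device, used with partitions of this kind in \cite{RS}. No result from these papers is assumed below.

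\section{The proof}

\subsection*{Adding a coordinate}

Let $\PP$ be a Yao--Yao partition of $E$ with center $c$. A \emph{roof} over $\PP$ is a family $f=(f_A)_{A\in\PP}$ of affine functions on $E$, built as follows. If $\dim E=0$, the only roof is $0$. Otherwise, choose any \emph{slope} $b\in\R$ and any roofs $f^+$ over $\PP_+$ and $f^-$ over $\PP_-$. For $A=B+\R_\pm v$ with $B\in\PP_\pm$, put
\begin{equation}\label{roof}
f_A(z+tv)=f^\pm_B(z)+bt\qquad(z\in F,\ t\in\R).
\end{equation}

\begin{Lem}\label{lift}
For every roof $f$ over $\PP$ and every $h\in\R$, the sets
\[
A^\uparrow=\{(x,y)\in A\times\R: y\ge h+f_A(x)\},\qquad
A^\downarrow=\{(x,y)\in A\times\R: y\le h+f_A(x)\},
\]
where $A\in\PP$, form a Yao--Yao partition of $E\times\R$ with center $(c,h)$.
\end{Lem}

\begin{proof}
If $\dim E=0$, this is a line cut at the point $(c,h)$. Otherwise, by induction, $f^+$ and $f^-$ give two Yao--Yao partitions of the hyperplane $F\times\R$ with the same center $(c,h)$. Since $(z+tv,y)=(z,y-bt)+t(v,b)$, formula \eqref{roof} gives
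\[
(B+\R_\pm v)^\uparrow=B^\uparrow+\R_\pm(v,b)\qquad(B\in\PP_\pm),
\]
and likewise for $\downarrow$. This is the required form, with the vector $(v,b)$.
\end{proof}

\subsection*{The trichotomy}

Let $X$ be a diffuse random point of $E$ with $\Prob(X\in A)>0$ for all $A\in\PP$. Write $\Prob_A$ for the conditional probability given $X\in A$. Let $Y$ be any real random variable on the same probability space. Relative to $(X,\PP)$, we call $Y$
\begin{itemize}
\item \emph{high} if there is a roof $f$ with $\Prob_A\bigl(Y>f_A(X)\bigr)>\frac12$ for all $A\in\PP$;
\item \emph{low} if there is a roof $f$ with $\Prob_A\bigl(Y<f_A(X)\bigr)>\frac12$ for all $A\in\PP$;
\item \emph{balanced} if there is a roof $f$ with both of these probabilities at most $\frac12$ for all $A\in\PP$.
\end{itemize}
For an interval $I$, we write $b<I$ or $b>I$ if $b$ is smaller or larger than every point of $I$.

\begin{Lem}\label{tri}
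\textup{(a)} Every $Y$ has exactly one of the three types.

\textup{(b)} For every $Y$ and every real random variable $W>0$, there is a nonempty compact interval $I$ such that $Y-bW$ is high for $b<I$, balanced for $b\in I$, and low for $b>I$.
\end{Lem}

\begin{proof}
We use induction on $n=\dim E$. For $n=0$, part (a) holds because $\Prob(Y>0)$ and $\Prob(Y<0)$ cannot both exceed $\frac12$.

\medskip\noindent
\emph{Part \textup{(a)} implies part \textup{(b)} in the same dimension.}
For a real random variable $R$, the function $b\mapsto\Prob_A(R>b)$ is nonincreasing and right-continuous, with limits $1$ at $-\infty$ and $0$ at $+\infty$. So it exceeds $\frac12$ exactly on a ray $(-\infty,m)$ with $m\in\R$. Since $\PP$ is finite, it follows that
\[
\{b: Y-bW\text{ is high}\}
=\bigcup_{f}\ \bigcap_{A\in\PP}\Bigl\{b:\Prob_A\Bigl(\frac{Y-f_A(X)}{W}>b\Bigr)>\frac12\Bigr\}
=(-\infty,\alpha)
\]
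for some $\alpha\in(-\infty,+\infty]$. In the same way, $\{b:Y-bW\text{ is low}\}=(\beta,+\infty)$ for some $\beta\in[-\infty,+\infty)$. By (a) these two sets are disjoint, so $\alpha\le\beta$ and both numbers are finite. By (a) again, $Y-bW$ is balanced for every $b\in I=[\alpha,\beta]$.

\medskip\noindent
\emph{The lemma in dimension $n-1$ implies part \textup{(a)} in dimension $n$.}
Write $X=Z+Tv$ with $Z\in F$ and $T\in\R$. Since $X$ is diffuse, $T\neq0$ almost surely and $Z$ is diffuse in $F$. Let $\Omega_\pm=\{\pm T>0\}$. For a cell $A=B+\R_\pm v$, the event $\{X\in A\}$ equals $\Omega_\pm\cap\{Z\in B\}$ up to a null set. In particular these events have positive probability. So the induction hypothesis applies to $(Z,\PP_+)$ on $\Omega_+$ and to $(Z,\PP_-)$ on $\Omega_-$, each space carrying its conditional probability.

By \eqref{roof},
\[
Y-f_A(X)=(Y-bT)-f_B^\pm(Z).
\]
As $b$, $f^+$ and $f^-$ are chosen freely, this shows:
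\begin{quote}
$Y$ has a given type if and only if, for some $b\in\R$, the variable $Y-bT$ has that type both on $\Omega_+$ and on $\Omega_-$.
\end{quote}
Now $Y-bT$ equals $Y-b|T|$ on $\Omega_+$ and $Y+b|T|$ on $\Omega_-$. Apply the induction hypothesis with $W=|T|$ on each side. We get nonempty compact intervals $I$ and $J$ such that the unique type of $Y-bT$ is as follows:
\[
\begin{array}{c|ccc}
 & \text{high} & \text{balanced} & \text{low}\\ \hline
\text{on }\Omega_+ & b<I & b\in I & b>I\\
\text{on }\Omega_- & b>J & b\in J & b<J
\end{array}
\]
Hence $Y$ is high if and only if $J$ lies strictly to the left of $I$. It is balanced if and only if $J$ meets $I$. It is low if and only if $J$ lies strictly to the right of $I$. Exactly one of these cases occurs.
\end{proof}

\subsection*{Proof of the theorem}

If $\mu=0$, the orthants at any point will do. So assume that $\mu$ is a probability measure, and choose coordinates so that $E=\R^n$. Both claims are trivial for $n=0$; let $n\ge1$.

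\medskip\noindent
\emph{Existence.}
Let $(X,Y)\in\R^{n-1}\times\R$ have law $\mu$. Then $X$ is diffuse, so by induction its law has an equipartition $\PP$. By Lemma~\ref{tri}(b) with $W=1$, there is an $h$ such that $Y-h$ is balanced. Let $f$ be a roof that shows this. For each $A\in\PP$, the events $Y>h+f_A(X)$ and $Y<h+f_A(X)$ have $\Prob_A$-probability at most $\frac12$. The event $Y=h+f_A(X)$ is null because $\mu$ is diffuse. Therefore
\[
\mu(A^\uparrow)=\mu(A^\downarrow)=\tfrac12\,\Prob(X\in A)=2^{-n},
\]
and the partition in Lemma~\ref{lift} is an equipartition for $\mu$.

\medskip\noindent
\emph{The symmetric case.}
We may assume that $\mu$ is symmetric about $0$. Let $(T,Z)\in\R\times\R^{n-1}$ have law $\mu$, so that $T\ne0$ almost surely. The point $Z/T$ is diffuse in $\R^{n-1}$, because an equation $\langle a,Z/T\rangle=s$ with $a\neq0$ puts $(T,Z)$ on the hyperplane $\langle a,z\rangle=st$. By the first part, its law has an equipartition, with some center $c$. Write it as $\{c+C:C\in\CC\}$, where $\CC$ is a Yao--Yao partition with center $0$. By the recursive definition, the cells of $\CC$ are cones with apex $0$.

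Identify $\R^{n-1}$ with $F=\{0\}\times\R^{n-1}$, and take $v=(1,c)$, $\PP_+=\CC$ and $\PP_-=-\CC$. This defines a Yao--Yao partition of $\R^n$ with center $0$, whose cells are the sets $\pm(C+\R_+v)$ with $C\in\CC$. Since
\[
(T,Z)=T\,\bigl((0,Z/T-c)+v\bigr),
\]
we have
\[
\mu\bigl(\pm(C+\R_+v)\bigr)=\Prob(\pm T>0,\ Z/T\in c+C).
\]
These two numbers add up to $2^{-(n-1)}$, and they are equal by symmetry. So each is $2^{-n}$. \qed

\section{Two remarks}

Neither remark is needed for the theorem, but both are used in its applications.

\paragraph{Prescribed coordinates.}
Following \cite{L}, call $\PP$ \emph{adapted} to affine coordinates $(x_1,\dots,x_n)$ if $F$ is a level set of $x_1$ and both $\PP_\pm$ are adapted to $(x_2,\dots,x_n)$; there is no condition for $n=0$. The induction in Lemma~\ref{lift} replaces $F$ by $F\times\R$ and ends with a cut at $y=h$. So it turns a partition adapted to $(x_1,\dots,x_n)$ into one adapted to $(x_1,\dots,x_n,y)$. In the symmetric case, $F=\{x_1=0\}$ and $\pm\CC$ are adapted to the remaining coordinates. Thus both of our equipartitions are adapted to the coordinates chosen at the start, which were arbitrary. This includes the version used in \cite[Theorem C]{BPS}.

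\paragraph{Every hyperplane misses the interior of some cell.}
We recall the standard argument \cite{YY,L}. It suffices to show that an affine function $\ell$ with $\ell(c)\ge0$ is nonnegative on some cell. This is clear for $n=0$. For $n\geq 1$, by induction $\ell\ge0$ on some $B_+\in\PP_+$ and on some $B_-\in\PP_-$. Then $\ell\ge0$ on $B_++\R_+v$ if $\ell(c+v)\ge\ell(c)$, and on $B_-+\R_-v$ otherwise.

\end{document}
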